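# Mass bounds for all extended Georgi-Machacek interpretations of the LHC indications

Claude

*Autonomous unpublished manuscript*

*Abstract: Several LHC excesses have been attributed to the Georgi-Machacek (GM) model, enlarged with extra multiplets or freed from its custodial symmetry. I treat all such extensions at once: any number of singlets, doublets and triplets, any renormalisable potential, and ρ=1. Their mean masses are always those of a minimal GM model that inherits their unitarity and stability. Three tree-level mass bounds follow or are proved alongside. One is optimal, and the other two are within 3% and 1.3% of optimal when triplets supply half of v². The original GM solution, with a 5-plet at 660 GeV and a triplet at 400 GeV, misses the first bound by a factor 11. A scalar H(650) with the WW coupling inferred from the CMS excess needs a doubly charged partner below 412 GeV, where the previous limit was 878 GeV. This partner would be pair produced at a 1 TeV e⁺e⁻ collider.*

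## Introduction

Richard [1] proposed a common origin for several LHC excesses within the GM model [2]. His solution has a 5-plet at 660 GeV, a triplet at 400 GeV, a heavy singlet h′ and $s_H=0.5$. A second doublet was added for the fermion couplings, and the potential was left open.

The picture has since changed. CMS reported a WW excess near 650 GeV in vector boson fusion [3], and hints of a doubly charged scalar at 450 GeV were included [4]. Kundu, Mondal and Moultaka [5] accommodate both with two doublets and two triplets, without imposing custodial symmetry on the potential. They explicitly leave aside its unitarity and stability. None of these signals is established, and the four-lepton searches have not confirmed the ZZ bump (see [6]).

The question addressed here is **how much can be gained by extending the model**. The available constraints are of two kinds:

- Coupled-channel conditions in the manner of Lee, Quigg and Thacker [7], for a fixed field content. They are known for the GM model [8,9] and, at one loop, for one doublet and two triplets [10]. They have to be redone whenever a multiplet is added.
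- Bounds from longitudinal W and Z scattering alone [11,12]. These cover large classes of models, but leave H(650) ample room.

I obtain bounds that use the coupled channels and still hold for any number of multiplets. Section II states them. Section III applies them to the LHC indications and section IV to e⁺e⁻ colliders. The proofs are in the Appendix and use no scan or simulation.

## II. Extended GM models

### II.1 Assumptions

An **extended GM model** will mean any renormalisable SU(2)×U(1) scalar sector in which:

- only singlets, doublets and triplets have vacuum expectation values (vevs), in any number;
- the vacuum conserves electric charge and gives ρ=1 at tree level.

Multiplets without a vev are unrestricted. I assume neither custodial symmetry of the potential nor CP conservation. Write $s^2=s_H^2$ for the fraction of $v^2=(246\ \text{GeV})^2$ due to triplets, and $c^2=1-s^2$, with $0<s<1$.

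Two standard conditions are imposed:

- **(U)** All eigenvalues of the high-energy tree-level s-wave matrix for two-body scalar scattering obey $|a_0|\le 1/2$. Gauge couplings are neglected in this matrix.
- **(B)** The potential is bounded from below and the vacuum is a minimum, possibly only a local one.

In the SM, (U) gives $m_h\le M_0$, where $M_0^2=8\pi v^2/3=(712\ \text{GeV})^2$.

### II.2 Reduction to the minimal model

Choose a Higgs basis, in which one doublet, one complex triplet and one real triplet carry the non-singlet vevs. From these fields form the usual GM 5-plet, triplet and two singlets. In general they are not mass eigenstates. The **mean squared mass** of such a state is $\sum_i P_i m_i^2$, where $P_i$ is its squared overlap with the eigenstate $i$.

Let $m_5^2$ and $m_3^2$ be the averages of this quantity over the 5-plet and the triplet. Let $M_{11}^2,M_{12}^2,M_{22}^2$ be the mass matrix elements of the two singlets, with index 2 for the one made of triplet fields. Let $m_{++}^2$ be the mean squared mass of the doubly charged scalars, weighted by their squared W⁺W⁺ couplings.

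**Reduction theorem.** *For every extended GM model satisfying (U) and (B), there is a minimal GM model satisfying (U) and (B), with the same $v$ and $s$, whose mass parameters are $m_5^2$, $m_3^2$ and $M_{ij}^2$. If the original vacuum is a global minimum, so is the new one.*

An extension can therefore spread a GM state over several particles, but it **cannot enlarge the allowed region of mean masses**.

### II.3 Three mass bounds

Let $\kappa_W$ and $\kappa_Z$ be the WW and ZZ couplings of a neutral scalar in SM units, and set $\kappa_S=(2\kappa_W+\kappa_Z)/3$. Summed over neutral scalars, they obey sum rules of the type found in [13]:

$$\sum\kappa_W^2=1+2s^2,\qquad \sum\kappa_S^2=1+\tfrac53 s^2. \tag{1}$$

**Every extended GM model satisfying (U) and (B) obeys**

$$0\le \frac{m_5^2+2M_{22}^2}{3}-c^2m_3^2\le\frac{\pi}{2}s^2v^2, \tag{2}$$

$$\sum\kappa_S^2m^2+\tfrac43 s^2m_5^2\le M_0^2\left(1-\tfrac12 s^2+\tfrac14 s^4\right), \tag{3}$$

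$$\sum\kappa_W^2m^2+s^2m_{++}^2\le M_0^2\,F(s). \tag{4}$$

Here $F$ is the smaller of

$$F_{\rm I}=1.369\,c^4+1.063\,c^2s^2+1.343\,s^4,\qquad F_{\rm II}=1.490\,c^4+1.408\,c^2s^2+1.133\,s^4,$$

which cross at $s^2\simeq0.66$. The trilinear couplings and the decay modes do not enter.

The table compares these results with the closest earlier ones. Its last column refers to explicit potentials, given in Appendix V, whose vacuum is a global minimum.

| Quantity | Earlier bound | This work | Reached |
|---|---|---|---|
| (2), in units of $\pi s^2v^2$ | −2 to 2, minimal GM [9] | 0 to 1/2 | both ends, for all $s$ |
| (3) at $s^2=1/2$, in units of $M_0^2$ | 1.2 [11] | 0.813 | 0.792 |
| (4) at $s^2=1/2$, in units of $M_0^2$ | 1.5 [9,12] | 0.944 | 0.932 |

A few remarks on this comparison:

- In the minimal model, (2) and (3) follow in a few lines from the conditions of [8]. The reduction theorem makes them general.
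- Bound (4) is sensitive to custodial breaking and needs a separate proof.
- The bounds of [11,12] also cover larger multiplets with vevs and do not use (B).
- Ref. [12] prints "≈0.5 TeV²" next to its limit $2\pi\sqrt2/G_F$. That expression equals $4\pi v^2=0.76$ TeV², the value also found in [9] and used here.

## III. Consequences for the LHC indications

### III.1 A 5-plet at 660 GeV

The solution of [1] has $s=0.5$, $\sin\alpha=-0.15$, $m_5=660$ GeV, $m_3=400$ GeV and $m_{h'}=600$ GeV. The middle term of (2) is then $2.60\times10^5$ GeV², against an upper limit of $2.38\times10^4$ GeV². This **factor 11** corresponds to $|a_0|>5.4$.

In the minimal model the weaker inequality of [9] already rejects this point. What (2) adds is that extensions do not help. With this 5-plet and this h′, every extension needs

$$m_3\ge 689\ \text{GeV}.$$

The mean triplet mass thus lies above the 5-plet, whereas the cascades of [1] assume that it lies far below. Even $M_{22}=0$ would give $m_3>402$ GeV.

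One can also start from the ZZ width, from which [1] extracts $\kappa_Z^2\simeq0.6$. The standard 5-plet coupling is $|\kappa_Z|=2s/\sqrt3$ [11], half the value tabulated in [1], so this corresponds to $s^2=0.45$.

With an SM-like h(125), eq. (1) leaves $\sum\kappa_S^2=0.75$ to the other neutral scalars. By (3), their root mean square mass, weighted by $\kappa_S^2$, is at most **435 GeV**. Placing them at 600 GeV exceeds (3) by 31%, although the bound of [11] allows it.

### III.2 H(650) and its doubly charged partner

Take h(125) with SM couplings and a neutral scalar at 650 GeV with coupling $\kappa_W$. Eq. (1) gives $s^2\ge\kappa_W^2/2$. Dropping all other neutral states from (4) gives

$$m_{++}^2\le\frac{M_0^2F(s)-(125\ \text{GeV})^2-\kappa_W^2\,(650\ \text{GeV})^2}{s^2}.$$

For the couplings considered below, the right side is convex in $s^2$ on each branch of $F$. Its maximum is therefore at $s^2=\kappa_W^2/2$, at the crossing point, or at $s^2=1$.

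| $\kappa_W$ of H(650) | 0.80 | 0.90 | 0.96 | 1.00 |
|---|---|---|---|---|
| Limit on $m_{++}$ from [12], GeV | 1218 | 997 | 878 | 803 |
| Limit on $m_{++}$ from (4), GeV | 833 | 566 | **412** | 370 |

Ref. [5] infers $\kappa_W\gtrsim0.96$ from the nominal CMS rate. At that rate, **a doubly charged scalar lighter than 412 GeV must exist**. The 450 GeV candidate cannot then be the only one, as it is in the model of [5], and adding doublets or singlets does not change this.

The margin is thin. For $m_{++}=450$ GeV the bound reads $\kappa_W\le0.944$, and the measured rate is uncertain by much more than the difference. Lowering the h(125) coupling to 0.95 moves the limit from 412 to 448 GeV. A weaker H(650) signal is not excluded, and the nominal one would be allowed by the looser criterion $|a_0|\le1$. The rejection of the solution of [1] by (2) survives that criterion.

## IV. Prospects at e⁺e⁻ colliders

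Suppose that the doubly charged states all belong to triplets of hypercharge 1. Their gauge couplings are then fixed, and at energy $E$ and velocity $\beta$ the Born cross-section is

$$\sigma(e^+e^-\to H^{++}H^{--})=\frac{\pi\alpha_{em}^2\beta^3}{6E^2}\,(A_L^2+A_R^2),$$

$$A_{L,R}=-2+\frac{g_{L,R}\,(1-2s_W^2)}{s_W^2c_W^2}\,\frac{E^2}{E^2-m_Z^2},$$

with $g_L=s_W^2-\frac12$ and $g_R=s_W^2$. For $\alpha_{em}=1/128$ and $s_W^2=0.231$, this is $120\,\beta^3$ fb at 1 TeV.

If H(650) has $\kappa_W\ge0.96$ and h(125) is SM-like, the threshold lies **below 824 GeV** and the cross-section at 1 TeV **exceeds 21 fb**, whatever the decay modes. The spectrum of [1] required about 1.4 TeV for this channel.

## Conclusions and future prospects

Adding singlets, doublets or triplets to the GM model, or giving up its custodial symmetry, does not relax the constraints on its mean masses. Bounds (2)–(4) can therefore test a proposed spectrum before any potential is written.

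The mass pattern of [1] fails this test in every extension. The later combination of H(650) with a single H⁺⁺(450) fails it narrowly at the nominal CMS rate.

I have not constructed a model that fits all the indications. The results hold at tree level, and loop corrections can be large near the limits [10]. Vevs of multiplets beyond triplets remain to be studied.

# APPENDIX

## I. Notation and proof of the reduction

Rotate the multiplets of each type so that only one has a vev, and absorb its phase. This is the standard Higgs basis, used for multi-doublet unitarity bounds in [14].

Write the doublet as a quaternion $q$, and the triplets as a real 3×3 matrix $X$ with columns $x_1,x_2,x_3$. The complex triplet is $(x_1+ix_2)/\sqrt2$ and the real one is $x_3$. All 13 real fields are canonically normalised. Since ρ=1, the vacuum is

$$q=f=cv,\qquad X=u\,\mathbb 1,\qquad u=sv/\sqrt8 .$$

Identify 3-vectors with imaginary quaternions, with basis $e_i$. Define $r_i=qe_i\bar q$, and $y_1=x_2\times x_3$ with its cyclic permutations. The $y_i$ are the columns of the cofactor matrix ${\rm cof}X$.

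Custodial SU(2) acts by $q\to lq\bar l$ and $X\to OXO^T$, where $O$ is the rotation defined by the unit quaternion $l$. It fixes the vacuum. The 5-plet is the traceless symmetric part of $X$.

Two-particle states correspond to real symmetric matrices $A$, or equivalently to quadratic forms in the fields. With $V_4$ the quartic part of the potential, (U) reads

$$\left|\tfrac12\,(A_{ij}\partial_i\partial_j)^2V_4\right|\le 8\pi\,{\rm tr}A^2\quad\text{for all }A. \tag{A.1}$$

Condition (B) implies $V_4\ge0$.

**Restriction.** Freeze all fields other than $q$ and $X$ at their vacuum values. Only neutral singlets are non-zero among them, so the restricted potential is gauge invariant. It inherits (B), and the global minimum if there is one. It inherits (A.1) by taking $A$ supported on the 13 fields. Its Hessian is the corresponding block of the full mass matrix $\mathcal M^2$.

**Averaging.** Custodial transformations are orthogonal and fix the vacuum, so each transformed potential has the same properties. These properties are convex, so the average over the group has them too.

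The average is invariant under the custodial group. It is also invariant under SU(2)$_L$, which is a normal subgroup of SU(2)$_L$×SU(2)$_R$. It thus has the full symmetry and is a GM potential.

Its Hessian is the averaged Hessian. Averaging leaves the singlet block unchanged and keeps the Goldstone directions as null vectors. By Schur's lemma it replaces the 5-plet and triplet blocks by their mean diagonal entries. This proves the reduction theorem.

## II. The mass sums as quartic couplings

Let $\Phi_0$ be the vacuum and $T$ the generator $T_1$ of SU(2)$_L$. Set $G=T\Phi_0$ and $N=T^2\Phi_0$. Expanding $V'(e^{\theta T}\Phi_0)=0$ to third order in $\theta$ gives

$$V''(G,\cdot)=0,\qquad V'''(G,G,\cdot)+V''(N,\cdot)=0,$$

$$V''''(G,G,G,\cdot)+3V'''(G,N,\cdot)+V''(T^3\Phi_0,\cdot)=0.$$

Contract the last relation with $G$ and use the first two. The result is $24V_4(G)=3V''(N,N)$. In terms of the unit Goldstone vector $\hat G=2G/v$ and of $K=-4N/v$,

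$$K\cdot\mathcal M^2K=M_0^2\;\frac{24V_4(\hat G)}{8\pi}. \tag{A.2}$$

Explicitly,

$$\hat G:\ q=c\,e_1,\quad x_1=0,\quad x_2=\tfrac{s}{\sqrt2}e_3,\quad x_3=-\tfrac{s}{\sqrt2}e_2,$$

$$K:\ q=c,\quad X=\sqrt2\,s\,{\rm diag}(0,1,1).$$

By the kinetic terms, the projection of $K$ on a scalar is its coupling to $W^1W^1$ in SM units. There are two useful decompositions of $K$:

- **By charge.** The neutral part has $q=c$ and $X=\sqrt2s\,{\rm diag}(\frac12,\frac12,1)$, with components $\kappa_W$ and squared norm $1+2s^2$. The doubly charged part has squared norm $s^2$. So (A.2) is the left side of (4).
- **By custodial spin.** The singlet part has $q=c$ and $X=\frac{2\sqrt2}{3}s\,\mathbb 1$, with squared norm $1+\frac53s^2$. Its components are $\kappa_S$, since the vector for ZZ has $X=\sqrt2s\,{\rm diag}(1,1,0)$. The 5-plet part has squared norm $\frac43s^2$. So (A.2), applied to the averaged potential, is the left side of (3).

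The norms above also give (1).

## III. Three unitarity inequalities

The general quartic potential of the 13 fields [10,15] is, in this notation,

$$\begin{aligned}V_4={}&\lambda|q|^4+|q|^2\left[\sigma_\chi(x_1^2+x_2^2)+\sigma_\xi x_3^2\right]+\tau_\chi\, r_3\!\cdot\! y_3+\tau_\xi\,(r_1\!\cdot\! y_1+r_2\!\cdot\! y_2)\\&+w_1(x_1^2+x_2^2)^2+w_2\,y_3^2+w_3x_3^4+w_4(x_1^2+x_2^2)x_3^2+w_5\left[(x_1\!\cdot\! x_3)^2+(x_2\!\cdot\! x_3)^2\right].\end{aligned}$$

There is also one CP-odd term, $r_1\cdot y_2-r_2\cdot y_1$. The custodial transformation $l=e_1$ reverses it and fixes the other terms and $\hat G$. Averaging $V_4$ with its image removes this term and preserves (A.1), positivity and $V_4(\hat G)$. Then

$$24V_4(\hat G)=24\lambda c^4+12(\sigma_\chi+\sigma_\xi+\tau_\xi)c^2s^2+6(w_1+w_3+w_4)s^4. \tag{A.3}$$

I apply (A.1) to three states.

**First state:** $\alpha|q|^2+\beta(x_1^2+x_2^2)+\gamma x_3^2$. The operator is a sum of Laplacians, and the τ terms drop out because the $r_i$ are harmonic. This gives

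$$\begin{aligned}&96\lambda\alpha^2+96\sigma_\chi\alpha\beta+48\sigma_\xi\alpha\gamma+24(8w_1+w_2)\beta^2+60w_3\gamma^2+24(3w_4+w_5)\beta\gamma\\&\qquad\le8\pi\,(4\alpha^2+6\beta^2+3\gamma^2).\end{aligned} \tag{A.4}$$

**Second state:** $\sqrt2\sum_iC_i\,{\rm Re}(x_iq\bar e_i)$, with $C_1=C_2=p/\sqrt6$ and $C_3=n\sqrt{2/3}$. It pairs component $a$ of $x_i$ with the unit 4-vector $\bar e_ae_i$.

A term $|q|^2x_i^2$ contributes $12C_i^2$. For $(i,j,k)$ cyclic, the symmetric bilinear form of $r_k$ on the pair $(\bar e_ae_i,\bar e_be_j)$ equals $e_a\times e_b$. Hence $r_k\cdot y_k$ contributes $4C_iC_j\sum_{ab}|e_a\times e_b|^2=24C_iC_j$, and

$$4p^2(\sigma_\chi+\tau_\chi)+8n^2\sigma_\xi+16pn\,\tau_\xi\le8\pi\,(p^2+2n^2). \tag{A.5}$$

**Third state:** $\frac12g_1(q_0^2+q_1^2-q_2^2-q_3^2)+g_2(X_{22}X_{33}-X_{23}X_{32})$. Direct differentiation gives

$$8\lambda g_1^2+8\tau_\xi g_1g_2+(4w_4-2w_5)g_2^2\le8\pi\,(g_1^2+g_2^2). \tag{A.6}$$

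## IV. Proof of the bounds

### IV.1 Bounds (2) and (3)

By the reduction theorem it is enough to treat the minimal model. There

$$\sigma_\chi=\sigma_\xi=\sigma,\quad \tau_\chi=\tau_\xi=\tau,\quad w_1=w_3=w,\quad w_2=-w_5=w',\quad w_4=2w+w'.$$

The triplet quartic is $w|X|^4+w'|{\rm cof}X|^2$, and the cubic terms are $\sum r_i\cdot x_i$ and $\det X$.

Positivity at $X={\rm diag}(1,0,0)$ and ${\rm diag}(1,1,0)$ gives $w\ge0$ and $4w+w'\ge0$. Define $B=44w+8w'$. Eq. (A.4) with $\alpha=0$ and $\beta=\gamma$ gives $B\le8\pi$. Therefore

$$0\le4w+w'\le B/8\le\pi. \tag{A.7}$$

Put $q=f$ and $X=u\mathbb 1+Y$, and use ${\rm cof}X=u^2\mathbb 1+u({\rm tr}Y\,\mathbb 1-Y^T)+{\rm cof}Y$. For some constants $\bar m^2$ and $t$, the part of $V$ quadratic in $Y$ is

$$\tfrac12\bar m^2|Y|^2+\tfrac12t\left[({\rm tr}Y)^2-{\rm tr}Y^2\right]+(4w+w')u^2({\rm tr}Y)^2 .$$

An antisymmetric unit $Y$ is $s$ times a Goldstone plus $c$ times the physical triplet. Taking $Y$ proportional to the identity, antisymmetric, and traceless symmetric in turn gives

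$$M_{22}^2=\bar m^2+2t+6(4w+w')u^2,\qquad c^2m_3^2=\bar m^2+t,\qquad m_5^2=\bar m^2-t .$$

The middle term of (2) is thus $(4w+w')s^2v^2/2$, and (A.7) proves (2).

For (3), use (A.7) in (A.3):

$$24V_4(\hat G)\le\left[24\lambda c^4+18\sigma c^2s^2+\tfrac9{16}Bs^4\right]+\tfrac32(4\sigma+8\tau)c^2s^2+\tfrac3{16}Bs^4 .$$

By (A.4) with $\alpha=c^2/2$ and $\beta=\gamma=s^2/4$, the bracket is at most $8\pi(c^4+\frac9{16}s^4)$. By (A.5) with $n=p/2$, one has $4\sigma+8\tau\le8\pi$. The total is at most $8\pi(c^4+\frac32c^2s^2+\frac34s^4)$, and (A.2) gives (3).

### IV.2 Bound (4)

Here there is no custodial average. Choose $p,n,g_1,g_2,\alpha$, and define

$$\omega=\frac{3-4pn-2g_1g_2}{p},\qquad k^2=96\alpha^2+8g_1^2-24,$$

$$\beta=\frac{3+p^2}{24\alpha},\qquad \gamma=\frac{12+\omega^2-8n^2}{48\alpha}.$$

Let $\Sigma$ be the sum of the left sides of:

- (A.4), with $(\alpha,\beta,\gamma)$ replaced by $(\alpha c^2,\beta s^2,\gamma s^2)$;
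- (A.5), multiplied by $c^2s^2$;
- (A.6), with $(g_1,g_2)$ replaced by $(g_1c^2,g_2s^2)$.

Then

$$\frac{\Sigma}{8\pi}\le(4\alpha^2+g_1^2)\,c^4+(p^2+2n^2)\,c^2s^2+(6\beta^2+3\gamma^2+g_2^2)\,s^4. \tag{A.8}$$

At the field configuration $P$ given by $q=\sqrt k\,c$ and $X=(s/\sqrt k)\,{\rm diag}(2p,2p,-\omega)$,

$$\begin{aligned}V_4(P)={}&\lambda k^2c^4+\left(8p^2\sigma_\chi+4p^2\tau_\chi+\omega^2\sigma_\xi-4p\omega\tau_\xi\right)c^2s^2\\&+\left[16p^4(4w_1+w_2)+\omega^4w_3+8p^2\omega^2w_4\right]s^4/k^2 .\end{aligned}$$

Comparing the coefficients of the ten couplings gives the identity

$$\Sigma=24V_4(\hat G)+V_4(P)+s^4Z,$$

$$Z=z_1w_1+z_2(4w_1+w_2)+z_3w_3+z_4w_4+z_5w_5,$$

where

$$z_1=96\beta^2-6,\qquad z_2=24\beta^2-\frac{16p^4}{k^2},\qquad z_3=60\gamma^2-6-\frac{\omega^4}{k^2},$$

$$z_4=72\beta\gamma+4g_2^2-6-\frac{8p^2\omega^2}{k^2},\qquad z_5=24\beta\gamma-2g_2^2 .$$

Suppose that all $z_i$ are positive, $z_5\le z_4$ and $z_4^2\le z_1z_3$. Take $q=x_2=0$, $|x_1|^4=z_4^2/z_3$ and $|x_3|^4=z_3$, with the squared cosine between $x_1$ and $x_3$ equal to $z_5/z_4$. Positivity of $V_4$ there reads

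$$(z_4^2/z_3)\,w_1+z_3w_3+z_4w_4+z_5w_5\ge0 .$$

Also $w_1\ge0$ and $4w_1+w_2\ge0$, from $X={\rm diag}(1,0,0)$ and ${\rm diag}(1,1,0)$. Hence $Z\ge0$. Since $V_4(P)\ge0$ as well, $24V_4(\hat G)\le\Sigma$.

The following two choices meet these conditions. The first five entries are exact inputs.

| Set | $p$ | $n$ | $g_1$ | $g_2$ | $\alpha$ | $\omega$ | $k^2$ | $\beta$ | $\gamma$ |
|---|---|---|---|---|---|---|---|---|---|
| I | 0.75 | 0.5 | 0.45 | 0.5 | 0.54 | 1.4 | 5.6136 | 0.27488 | 0.46142 |
| II | 0.75 | 0.65 | 0.7 | 3/7 | 0.5 | 0.6 | 3.92 | 0.29688 | 0.37417 |

| Set | $z_1$ | $z_2$ | $z_3$ | $z_4$ | $z_5$ | Coefficients in (A.8) |
|---|---|---|---|---|---|---|
| I | 1.254 | 0.912 | 6.090 | 2.561 | 2.544 | 1.3689, 1.0625, 1.3421 |
| II | 2.461 | 0.824 | 2.367 | 2.319 | 2.299 | 1.4900, 1.4075, 1.1325 |

Rounding the coefficients upward gives $F_{\rm I}$ and $F_{\rm II}$. With (A.2), this proves (4).

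## V. How close are the bounds to optimal?

Consider

$$\frac{V}{8\pi}=\sum_i\left|a_ir_i+b_iy_i-\frac{a_if^2+b_iu^2}{u}\,x_i\right|^2+\left|\sum_id_i\,(x_iq\bar e_i-uq)\right|^2,$$

with equal coefficients for $i=1,2$. This potential is gauge invariant, non-negative and zero at the vacuum, which is therefore a global minimum. An arbitrarily small multiple of $(|q|^2-f^2)^2+\sum_i|r_i-f^2x_i/u|^2$ removes any degeneracy other than the gauge orbit.

In units of $8\pi$, the quartic couplings are

$$\lambda=2a_1^2+a_3^2,\quad\sigma_\chi=d_1^2,\quad\sigma_\xi=d_3^2,\quad\tau_\chi=2a_3b_3+2d_1^2,\quad\tau_\xi=2a_1b_1+2d_1d_3,$$

$$w_1=w_3=0,\qquad w_2=b_3^2,\qquad w_4=-w_5=b_1^2 .$$

To check (U), one needs all 19 distinct eigenvalues of (A.1), which are known [10]. In the present notation they are those of the blocks

$$\begin{pmatrix}24\lambda&4\sqrt6\sigma_\chi&4\sqrt3\sigma_\xi\\4\sqrt6\sigma_\chi&32w_1+4w_2&\sqrt2(6w_4+2w_5)\\4\sqrt3\sigma_\xi&\sqrt2(6w_4+2w_5)&20w_3\end{pmatrix},\quad\begin{pmatrix}4\sigma_\chi+4\tau_\chi&4\sqrt2\tau_\xi\\4\sqrt2\tau_\xi&4\sigma_\xi\end{pmatrix},\quad\begin{pmatrix}8\lambda&4\tau_\xi\\4\tau_\xi&4w_4-2w_5\end{pmatrix},$$

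$$\begin{pmatrix}8\lambda&4\tau_\chi\\4\tau_\chi&8w_1+6w_2\end{pmatrix},\quad\begin{pmatrix}4\sigma_\chi-2\tau_\chi&2\sqrt2\tau_\xi\\2\sqrt2\tau_\xi&4\sigma_\xi\end{pmatrix},\quad\begin{pmatrix}8w_1-2w_2&2\sqrt2w_5\\2\sqrt2w_5&8w_3\end{pmatrix},$$

together with $4\sigma_\chi+2\tau_\chi$, $4\sigma_\chi-4\tau_\chi$, $4w_4+2w_5$, $4w_4+8w_5$, $8w_1+2w_2$ and $8w_1-4w_2$. In these units each must lie in $[-1,1]$.

- **Bound (2).** Take $a_i=d_i=0$ and $b_i=b$. The eigenvalue of largest modulus is $8b^2$. As $b^2$ runs from 0 to 1/8, the whole interval in (2) is covered.
- **Bound (3).** Take $a_i=1/\sqrt{108}$, $b_i=1/\sqrt{12}$ and $d_i=1/6$. The largest modulus is 1. The left side of (3) is $M_0^2(\frac23c^4+2c^2s^2+\frac12s^4)$, which is $0.792\,M_0^2$ at $s^2=1/2$.
- **Bound (4).** Take $a_1=0.116$, $b_1=0.31$, $a_3=b_3=0$, $d_1=0.14$ and $d_3=0.23$. The first three blocks have spectral radii 0.999, 0.995 and 0.970, and the others are smaller. The left side of (4) is $M_0^2(0.646\,c^4+2.506\,c^2s^2+0.577\,s^4)$, which is $0.932\,M_0^2$ at $s^2=1/2$.

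These examples measure the sharpness of the inequalities. They are not fits to the LHC spectrum.
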